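# Approximation of several algebraic numbers by conjugate algebraic numbers of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugeaud and Evertse computed the exponents $w_n$, $w_n^*$ of Mahler and Koksma for non-real algebraic numbers $\xi$, apart from one range of degrees. Their problem concerns the two-element set $\{\xi,\bar\xi\}$. We treat sets of $r$ complex or $p$-adic algebraic numbers of degree at least $d$, for every $r$. If $d$ is large in terms of $r$ and $r(r-1)\le n+1\le d-r(r-1)$, both exponents equal $\frac gr\lceil\frac{n+1}g\rceil-1$, where $g$ is an explicit divisor of $r$ independent of $n$. Both ends of the range are best possible. For $r=2$ no largeness of $d$ is needed.

## 1. Introduction

Since Roth's theorem one expects that an algebraic number of large degree admits no approximations much better than those supplied by the box principle. For approximation by algebraic numbers of degree at most $n$, this is measured by Mahler's exponent $w_n$ and Koksma's exponent $w_n^*$ (see [3]). Schmidt [13] confirmed the expectation on the real line: both exponents equal $n$ at every real algebraic number of degree $d>n$.

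Bugeaud and Evertse [4] found that it can fail off the real line. For non-real $\xi$ of degree $d>n$, they showed that the exponents take the expected value $(n-1)/2$ if $n$ is odd, and one of the values $(n-1)/2$, $n/2$ if $n$ is even. They decided between the two, except for certain $\xi$ with $n\ge6$ and $n+3\le d\le 2n-2$. This exception is still recorded by Bajpai and Bugeaud [1], who obtain effective estimates for $n\le4$.

An integer polynomial that is small at $\xi$ is also small at $\bar\xi$, so two conditions are imposed at once. A number of degree $r$ over $\mathbb Q_p$ imposes $r$ conditions. So does the approximation of $r$ given numbers by conjugates of one algebraic number. We treat these problems together.

Let $v$ be $\infty$ or a prime, with $\mathbb Q_\infty=\mathbb R$, and let $|\cdot|$ be the usual absolute value on $\overline{\mathbb Q}_v$. Put $e=1$ if $v=\infty$ and $e=0$ otherwise. Let $\Xi\subset\overline{\mathbb Q}_v$ be a set of $r$ algebraic numbers such that
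$$Q=\prod_{\xi\in\Xi}(X-\xi)\in\mathbb Q_v[X],$$
and let $d$ be the least of their degrees over $\mathbb Q$. Write $|P(\Xi)|=\max_{\xi\in\Xi}|P(\xi)|$, and let $H$ denote the naive height. We consider three suprema over real numbers $w$.

- For $w_n(\Xi)$, we require infinitely many $P\in\mathbb Z[X]$ of degree at most $n$ with $0<|P(\Xi)|\le H(P)^{e-1-w}$.
- For $\hat w_n(\Xi)$, we require, for every large $B$, some $P\in\mathbb Z[X]$ of degree at most $n$ with $H(P)\le B$ and $0<|P(\Xi)|\le B^{e-1-w}$.
- For $w_n^*(\Xi)$, we require infinitely many algebraic $\alpha$ of degree at most $n$ having conjugates $\alpha_\xi$ with $0<\max_{\xi\in\Xi}|\xi-\alpha_\xi|\le H(\alpha)^{-1-w}$.

If $Q$ is irreducible over $\mathbb Q_v$, these are the classical exponents of any one of its roots. The setting of [4] is $v=\infty$, $\Xi=\{\xi,\bar\xi\}$. In general the last inequality is a Wirsing system with equal exponents; see [5] for finiteness results on such systems, and [12] for approximation by conjugates to transcendental numbers. We know of no earlier determination of the exponents for $r\ge3$.

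The box principle gives $w_n(\Xi)\ge (n+1)/r-1$. We show that, for large $d$ and in an optimal range of $n$, there is only one way to do better: $\Xi$ must be a union of fibres of a rational function of degree at least $2$.

As in [4], the Subspace Theorem converts the question into an algebraic one. The new part of this paper is the solution of that algebraic problem for $r\ge3$, in Sections 5 and 6. It adapts three familiar devices: maximal destabilizing subspaces, as in Faltings and Wüstholz [6]; minimal sets for a submodular function, as in Hamidoune [7]; and chains of subvarieties of an algebraic group, as in zero estimates [11]. A related stability problem, for general linear series on $\mathbb P^1$, was studied by Huizenga [10].

## 2. Main results

Throughout we assume
$$r\le n<d.$$
The first inequality is needed for $\alpha$ to have $r$ distinct conjugates. We begin with bounds that hold without further hypotheses.

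**Theorem 1.** *We have*
$$\frac{n+1}r-1\le w_n(\Xi)=\hat w_n(\Xi)\le\Big\lfloor\frac nr\Big\rfloor .$$
*If $Q$ is irreducible over $\mathbb Q_v$, then also $w_n^*(\Xi)=w_n(\Xi)$.*

Let $g=g(\Xi)$ be the largest degree of a function $f\in\mathbb Q(X)$ such that
$$\#f(\Xi)\cdot\deg f=r.\tag{2.1}$$
This condition says that $\Xi$ is a union of unramified fibres of $f$. It holds for $f=X$, and $g$ divides $r$. Lemma 4.2 shows how to read off $g$ from the coefficients of $Q$. Our main result is the following.

**Theorem 2.** *Suppose that*
$$r(r-1)\le n+1\le d-r(r-1),\tag{2.2}$$
*and, if $r\ge3$, that $d\ge r^{2r+4}$. Then*
$$w_n(\Xi)=w_n^*(\Xi)=\hat w_n(\Xi)=\frac gr\Big\lceil\frac{n+1}g\Big\rceil-1.\tag{2.3}$$
*The same conclusion holds if $d\ge r^8$ and $r^5\le n+1\le d-r^5$.*

**Corollary 1.** *Under the hypotheses of Theorem 2, the exponents exceed $(n+1)/r-1$ if and only if $g\nmid n+1$. If $r$ is prime, they equal $\lfloor n/r\rfloor$ when the coefficients of $Q$ span a $\mathbb Q$-vector space of dimension $2$, and $(n+1)/r-1$ otherwise.*

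For $\Xi=\{\xi,\bar\xi\}$, condition (2.2) reads $d\ge n+3$. It therefore includes all the cases left undecided in [4], where the value is $(n-1)/2$.

Every value allowed by (2.3) occurs, and the range (2.2) cannot be enlarged, however large $d$ is.

**Theorem 3.** *Fix $v$ and $r\ge2$. For every divisor $g$ of $r$ there are sets $\Xi$ with $g(\Xi)=g$ and $d$ arbitrarily large, with $Q$ irreducible over $\mathbb Q_v$ if $v$ is a prime. For $g=1$ they can be chosen so that $w_n(\Xi)>(n+1)/r-1$ for $n+1=d-r(r-1)+1$ and, if $r\ge3$, also for $n+1=r(r-1)-1$.*

We now describe the algebraic problem behind these theorems. Let $W_N$ and $\overline W_N$ be the spaces of polynomials of degree **less than** $N$ over $\mathbb Q$ and $\overline{\mathbb Q}$. For a finite-dimensional subspace $U$ of $\mathbb Q[X]$, let $\rho(U)$ be the rank over $\overline{\mathbb Q}$ of the linear forms $P\mapsto P(\xi)$, $\xi\in\Xi$, on $U$. Equivalently, $\rho(U)$ is the rank of the map $U\otimes\mathbb Q_v\to\mathbb Q_v[X]/(Q)$. For $1\le N\le d$ put
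$$\mu_N=\mu_N(\Xi)=\max_{0\ne U\subset W_N}\frac{\dim U}{\rho(U)}.\tag{2.4}$$
The next statement extends Theorem 4 of [4] (we use the numbering of the arXiv version).

**Theorem 4.** *We have $w_n^*(\Xi)\le w_n(\Xi)=\hat w_n(\Xi)=\mu_{n+1}-1$. Equality holds throughout if both of the following are satisfied:*

**(a)** *for some $U$ attaining $\mu_{n+1}$, the space $U\otimes\mathbb Q_v$ contains a polynomial with a simple zero at every point of $\Xi$;*

**(b)** *$Q$ is irreducible over $\mathbb Q_v$, or $n+1\ge r(r-1)$.*

Theorem 4 is proved in Section 8. The lemmas of Sections 3 to 6 are purely algebraic and do not depend on it.

## 3. Deduction of Theorem 1 from Theorem 4

**Lemma 3.1.** *For $1\le N\le d$ we have $N/r\le\mu_N\le\lceil N/r\rceil$.*

*Proof.* Taking $U=W_N$ gives the lower bound. Put $m=\lceil N/r\rceil$ and $\varphi(U)=\dim U-m\rho(U)$. Then $\varphi(XU)=\varphi(U)$, since $0\notin\Xi$, and
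$$\varphi(U_1+U_2)+\varphi(U_1\cap U_2)\ge\varphi(U_1)+\varphi(U_2).$$
Let $h(j)$ be the maximum of $\varphi$ over all subspaces of $W_j$. Then $h(0)=0$, and intersecting with $W_j$ shows that $h(j+1)-h(j)\in\{0,1\}$. We must prove $h(N)=0$.

Otherwise, let $j\le N$ be the first index with $h(j)=1$, and let $U\subset W_j$ attain this value. Since $U\cap XU\subset XW_{j-1}$,
$$h(j+1)\ge\varphi(U+XU)\ge2h(j)-h(j-1)=h(j)+1.$$
So equality holds, and we may repeat the argument with $U+XU$. By induction,
$$\varphi(U+XU+\dots+X^iU)=h(j+i)=i+1\qquad(i\ge0).$$
A non-zero member of $U$ has no zero in $\Xi$. Hence for $i=r-1$ the space on the left has $\rho=r$. This gives $r\le (j+r-1)-mr\le r-1$, a contradiction. ∎

**Lemma 3.2.** *If $Q$ is irreducible over $\mathbb Q_v$, then condition (a) holds.*

*Proof.* Among the spaces attaining $\mu_{n+1}$, choose $U$ so that the largest degree of its members is minimal. The multiples of $Q$ in $U\otimes\mathbb Q_v$ form a space $K$ of dimension $\dim U-\rho(U)$. This is positive, because $\mu_{n+1}>1$.

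If (a) fails, irreducibility gives $Q\mid P'$ for all $P\in K$. Differentiation is injective on $K$. So $U'=\{P':P\in U\}$ satisfies
$$\dim U'-\rho(U')\ge\dim U-\rho(U),\qquad \dim U'\le\dim U.$$
Thus $U'$ also attains $\mu_{n+1}$, contrary to the choice of $U$. ∎

Since $\lceil(n+1)/r\rceil-1=\lfloor n/r\rfloor$, Theorem 1 follows from these lemmas and Theorem 4. ∎

## 4. The invariant $g$ and the case $r=2$

Rational functions $f=f_1/f_2$ are always written in lowest terms.

**Lemma 4.1.** *Let $f\in\overline{\mathbb Q}(X)$ be non-constant. Consider a set of non-zero polynomials with largest degree $r$ and no common zero, whose quotients all lie in $\overline{\mathbb Q}(f)$. Then each of them is a form of degree $r/\deg f$ in $f_1,f_2$.*

*Proof.* A basis $A_1,\dots,A_t$ of their span defines a morphism $\mathbb P^1\to\mathbb P^{t-1}$. It factors as $(B_1:\dots:B_t)\circ f$, where the $B_i$ are binary forms of equal degree without common zero. After homogenizing, the tuples $(A_i)$ and $(B_i(f_1,f_2))$ define the same morphism, and neither has a common zero on $\mathbb P^1$. So they agree up to a constant factor. ∎

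Let $\omega_1,\dots,\omega_t$ be a basis of the $\mathbb Q$-span of the coefficients of $Q$, and write
$$Q=\omega_1A_1+\dots+\omega_tA_t,\qquad A_i\in\mathbb Q[X].\tag{4.1}$$
The $A_i$ form a basis of the $\overline{\mathbb Q}$-span of the Galois conjugates of $Q$. They have no common zero, since $d>r$. In particular $2\le t\le r+1$.

**Lemma 4.2.** *The field generated by the quotients $A_i/A_j$ has index $g$ in $\mathbb Q(X)$. Moreover, $g=r$ if and only if $t=2$.*

*Proof.* By Lüroth's theorem the field is $\mathbb Q(f_0)$ for some $f_0$. By Lemma 4.1, $f_0$ takes at most $r/\deg f_0$ values on $\Xi$, so it satisfies (2.1).

Conversely, if $f$ satisfies (2.1), then
$$Q=c\prod_{\eta\in f(\Xi)}(f_1-\eta f_2)\tag{4.2}$$
for a constant $c$. Hence every $A_i$ is a form of degree $r/\deg f$ in $f_1,f_2$, and $f_0\in\mathbb Q(f)$. So $g=\deg f_0$.

If $t=2$, then $f_0=A_1/A_2$ has degree $r$. If $g=r$, then (4.2) gives $t=2$. ∎

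**Lemma 4.3.** *Let $f$ satisfy (2.1) with $\deg f=g$, and put $\Xi'=f(\Xi)$. Then $\Xi'$ has $r'=r/g$ elements, their least degree is $d'\ge d/g$, and $g(\Xi')=1$. For $1\le N\le d$ and $N'=\lceil N/g\rceil$ we have*
$$\mu_N(\Xi)=\mu_{N'}(\Xi').$$

*Proof.* The assertions on $r'$ and $d'$ are clear. Composing rational functions shows that $g(\Xi')=1$. Note that $N'\le d'$, and put
$$V=\{f_2^{N'-1}\Phi(f):\Phi\in W_{N'}\}.\tag{4.3}$$
We have $V\subset W_N$, because $g(N'-1)<N$. The isomorphism $W_{N'}\to V$ carries ranks on $\Xi'$ to ranks on $\Xi$. Thus $\mu_N(\Xi)\ge\mu_{N'}(\Xi')$.

The powers $1,X,\dots,X^{g-1}$ are linearly independent over $\mathbb Q(f)$. Counting dimensions gives
$$W_N\subset W_{gN'}=V\oplus XV\oplus\dots\oplus X^{g-1}V.$$
By Vandermonde's determinant on each fibre of $f$, the images of the summands span independent subspaces of $\overline{\mathbb Q}^{\,\Xi}$.

Given $U\subset W_N$, let $U_j$ be the projection to $X^jV$ of $U\cap(V\oplus\dots\oplus X^jV)$. Then $\dim U=\sum\dim U_j$, and block triangularity gives $\rho(U)\ge\sum\rho(U_j)$. Since $\dim U_j\le\mu_{N'}(\Xi')\rho(U_j)$, the reverse inequality follows. ∎

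For $r=2$ we use the theorem of Hou, Leung and Xiang [9]. Let $A,B$ be non-zero $\mathbb Q$-subspaces of a number field $F$, let $AB$ be the span of their products, and let $L$ be the subfield $\{z\in F:zAB\subset AB\}$. Then
$$\dim AB\ge\dim A+\dim B-\dim L.\tag{4.4}$$

**Lemma 4.4.** *If $r=2$, $g=1$ and $2\le N\le d-2$, then $\mu_N=N/2$.*

*Proof.* Write $Q=X^2-\beta X+\gamma$ and $F=\mathbb Q(\beta,\gamma)$. By Lemma 4.2, the span $S$ of $1,\beta,\gamma$ has dimension $3$. Suppose $\mu_N>N/2$. By Lemma 3.1, $N=2m+1$ with $m\ge1$, and some $U\subset W_N$ has $\dim U=m+1$ and $\rho(U)=1$.

We begin as in [4, Lemmas 4.2 and 6.1]. Fix $0\ne P_0\in U$. For $P\in U$, the quotient $P/P_0$ has the same value $c(P)$ at both points of $\Xi$. Hence $c$ is an injective linear map from $U$ to $F$. It also follows that $U\cap XU=0$, so $W_{N+1}=U\oplus XU$.

For $P\in U\cap W_{N-1}$ we may therefore write $X^2P=XP_1+P_2$ with $P_1,P_2\in U$. Evaluating on $\Xi$ gives $c(P_1)=\beta c(P)$ and $c(P_2)=-\gamma c(P)$. So $A=c(U\cap W_{N-1})$ satisfies $\dim A\ge m$ and $AS\subset c(U)$.

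Let $L$ be the stabilizer of $AS$. Applying (4.4) with $B=SL$ gives $\dim SL-\dim L\le1$. If $SL\ne L$, then $\dim SL\ge\max(3,2\dim L)$, which is incompatible with this. Hence $L=F$, and $[F:\mathbb Q]\le\dim AS\le m+1$. Thus $d\le2m+2=N+1$, a contradiction. ∎

## 5. Lowering the degree

Let $\Omega$ be the set of all conjugates over $\mathbb Q$ of the elements of $\Xi$, and let $G$ be the Galois group of $\mathbb Q(\Omega)$. We call the sets $\sigma A$, $\sigma\in G$, the *translates* of a set $A\subset\Omega$. Every orbit has at least $d$ points. So for $A,S\subset\Omega$,
$$\frac{\#\{\sigma\in G:\sigma A\cap S\ne\emptyset\}}{\#G}\le\frac{\#A\cdot\#S}{d}.\tag{5.1}$$

In this section $N<d$, and $U\subset W_N$ satisfies $\dim U/\rho(U)>N/r$. Put $u=\dim U$ and $\kappa=\rho(U)/r$, so that $\kappa N<u\le N$. For $Y\subset\Omega$, let $\operatorname{rk}Y$ be the rank on $U$ of the evaluations at the points of $Y$, and put
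$$\delta(Y)=\operatorname{rk}Y-\kappa\,\#Y.$$
This function is $G$-invariant, takes values in $\frac1r\mathbb Z$, vanishes at $\emptyset$ and $\Xi$, and satisfies
$$\delta(Y\cup A)\le\delta(Y)+\delta(A)-\delta(Y\cap A).\tag{5.2}$$

**Lemma 5.1.** *If $N\ge4r^3$, then $\delta(A)\ge0$ whenever $\#A\le2r$.*

*Proof.* Otherwise take a counterexample $A$ that is minimal under inclusion. By (5.2), adjoining to a set $Y$ a translate of $A$ not contained in $Y$ lowers $\delta$ by at least $1/r$.

Start from $\emptyset$ and adjoin such translates until $\#Y\ge N$ for the first time. This takes at least $N/(2r)\ge2r^2$ steps, so $\delta(Y)\le-2r$. On the other hand, $\operatorname{rk}Y=u>\kappa N$ and $\#Y<N+2r$, so $\delta(Y)>-2r$. ∎

**Lemma 5.2.** *Suppose that $\Omega$ is a single orbit. Suppose also that it has a $G$-invariant partition into sets with $\delta=0$, such that $\Xi$ is a union of parts. Then $\mu_{d-N}>(d-N)/r$. For a single orbit, such a partition exists whenever $N\ge4r^3$.*

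*Proof.* Let $D$ be the minimal polynomial of the points of $\Omega$. Identify $\overline W_d$ with $\overline{\mathbb Q}^{\,\Omega}$, and consider the non-degenerate pairing
$$\langle P_1,P_2\rangle=\sum_{x\in\Omega}\frac{P_1(x)P_2(x)}{D'(x)}.$$
It vanishes when $\deg P_1P_2\le d-2$. Hence $\overline W_N^{\perp}=\overline W_{d-N}$.

For each part $A$, let $T_A$ be the span of the image of $U$ in $\overline{\mathbb Q}^{A}$. Then $M=\bigoplus T_A$ contains $U$ and has dimension $\kappa d$. The space $(\overline W_N+M)^\perp$ is Galois-stable, so it is spanned by a rational subspace $U^*\subset W_{d-N}$. We have
$$\dim U^*\ge d-(N+\kappa d-u)>(1-\kappa)(d-N).$$
Since $U^*\subset\bigoplus T_A^\perp$ and $\Xi$ is a union of parts, $\rho(U^*)\le(1-\kappa)r$. This proves the first assertion.

Now let $N\ge4r^3$. By Lemma 5.1 and (5.2), the sets with at most $r$ points and $\delta=0$ are closed under intersection. A minimal non-empty set of this kind is therefore contained in every such set that it meets. By transitivity, these minimal sets form the required partition. ∎

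**Lemma 5.3.** *Let $S\subset\Omega$ and $k\ge1$. Suppose that $d\ge\max(2r\,\#S,\,8r^3)$ and $kr\le N\le d-kr$. Then there are integers $\rho$ and $s$ with $0\le s<r$, and a subspace $\widetilde U\subset\overline W_{kr+s}$, such that*
$$\dim\widetilde U>k\rho+\rho s/r\tag{5.3}$$
*and evaluation on any translate of $\Xi$ contained in $S$ has rank at most $\rho$ on $\widetilde U$.*

*Proof.* If $\Omega$ is a single orbit and $N>d/2$, Lemma 5.2 allows us to replace $N$ by $d-N$ and $U$ by $U^*$. Two cases remain.

- If $N\le d/2$, let $A$ be a minimal non-empty subset of $\Xi$ with $\delta(A)\le0$.
- If $N>d/2$ and $\Omega$ has at least two orbits, let $A=\Xi$.

In both cases $\delta(A)\le0$, and $\delta\ge0$ on the proper subsets of $A$; in the second case this is Lemma 5.1. By (5.2), every union of translates of $A$ has $\delta\le0$.

By (5.1), at least half of the $\sigma\in G$ satisfy $\sigma A\cap S=\emptyset$. These translates cover at least half of each orbit meeting $A$, hence at least $N$ points in both cases. Adjoining them one at a time, we reach a set $Y$, possibly empty, with
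$$Y\cap S=\emptyset,\qquad\delta(Y)\le0,\qquad N-\#Y=kr+s,\quad0\le s<r.$$

Take the members of $U\otimes\overline{\mathbb Q}$ that vanish on $Y$, and divide them by $\prod_{y\in Y}(X-y)$. The resulting space $\widetilde U$ has dimension $u-\operatorname{rk}Y>\kappa(N-\#Y)$. Ranks on sets disjoint from $Y$ have not increased. So the lemma holds with $\rho=\rho(U)$. ∎

## 6. Deduction of Theorem 2 from Theorem 4

We use Bézout's inequality in the following form [8, Proposition 2.3]. A closed subset of $\mathbb A^m$ defined by any number of equations of degree at most $D$, where $D\ge1$, has at most $D^m$ irreducible components.

**Proposition 6.1.** *Let $r\ge3$ and $g=1$. Then $\mu_N=N/r$ in each of the following cases:*

**(i)** *$d\ge r^{2r+4}$ and $r(r-1)\le N\le d-r(r-1)$;*

**(ii)** *$d\ge r^8$ and $r^5\le N\le d-r^5$.*

*Proof.* Suppose that $\mu_N>N/r$. In case (i) put $k=r-1$ and $C=r^r(r-1)^r$. In case (ii) put $k=C=\lfloor r^4/4\rfloor$. In both cases
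$$kr\le N\le d-kr,\qquad d>Cr^2(r+1)^2.\tag{6.1}$$

Choose conjugates $Q_1,\dots,Q_t$ of $Q$ with the same span as $A_1,\dots,A_t$ in (4.1). Let $S_0$ be the set of all their zeros, so that $\#S_0\le r(r+1)$. By (5.1) and (6.1), we can successively choose $C+1$ pairwise disjoint translates $\sigma_0S_0,\dots,\sigma_CS_0$. Let $S$ be their union, and put
$$\Sigma_i=\{\sigma_iQ_1,\dots,\sigma_iQ_t\}.$$
Polynomials from different $\Sigma_i$ are coprime. Each $\Sigma_i$ has the same span as $A_1,\dots,A_t$. By Lemma 4.2, the quotients of its members generate $\overline{\mathbb Q}(X)$.

Since $r\ge3$, (6.1) also gives $d\ge\max(2r\,\#S,8r^3)$. Take $\rho,s,\widetilde U$ from Lemma 5.3. Let $Z\subset\mathbb A^r$ be the set of monic $R\in\overline{\mathbb Q}[X]$ of degree $r$ for which the image of $\widetilde U$ in $\overline{\mathbb Q}[X]/(R)$ has dimension at most $\rho$. Then $Z$ contains every $\Sigma_i$.

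In each case we shall choose a squarefree $R_0\in Z$ and work in the algebra
$$E=\overline{\mathbb Q}[X]/(R_0)\cong\overline{\mathbb Q}^{\,r}.$$
As $s<r$, we may view $\overline W_s$ as a subspace of $E$. For $\gamma\in E^\times$ and a subspace $T\subset E$, define
$$\psi_\gamma(T)=\dim(T\cap\gamma\overline W_s)-\frac sr\dim T.$$
Clearly $\psi_{\phi\gamma}(\phi T)=\psi_\gamma(T)$ for $\phi\in E^\times$, and
$$\psi_\gamma(T_1+T_2)+\psi_\gamma(T_1\cap T_2)\ge\psi_\gamma(T_1)+\psi_\gamma(T_2).\tag{6.2}$$
An ideal $T$ of dimension $j$ consists of the functions vanishing at $r-j$ given points. So
$$\psi_\gamma(T)=\max(0,s-r+j)-sj/r\le0\qquad\text{for ideals }T.\tag{6.3}$$

Let $T_0$ be the image of $\widetilde U$ in $E$. Suppose that $R_0,R_1,\dots,R_k\in Z$ are pairwise coprime. Divisibility by $R_i$ imposes at most $\rho$ conditions on $\widetilde U$. Hence $\widetilde U\cap R_1\cdots R_k\overline W_s$ has dimension at least $\dim\widetilde U-k\rho$, and it injects into $E$. By (5.3) and $\dim T_0\le\rho$, the number $\psi_{R_1\cdots R_k}(T_0)\in\frac1r\mathbb Z$ is positive. That is,
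$$\psi_{R_1\cdots R_k}(T_0)\ge1/r.\tag{6.4}$$
We show that this contradicts (6.2) and (6.3).

**Case (i).** *Step 1: continuous families in $Z$.* A polynomial $R$ belongs to $Z$ exactly when the map
$$\overline W_{kr+s-r}\to\overline W_{kr+s}/\widetilde U,\qquad P\mapsto RP,$$
has kernel of dimension at least $\dim\widetilde U-\rho$. So $Z$ is defined by minors of degree at most $kr+s-r<r(r-1)$ in the coefficients of $R$. It therefore has at most $C$ irreducible components.

A component whose members have a common zero meets at most one of the $C+1$ sets $\Sigma_i$. Hence some $\Sigma_i$ meets no such component. Choose components $Z_1,\dots,Z_t$, not necessarily distinct, containing its members. For every finite subset of $\overline{\mathbb Q}$, the members of $Z_j$ with no zero in that subset form a dense open subset of $Z_j$.

Consider all quotients $R/R'$ with $R,R'$ in the same $Z_j$. By Lüroth's theorem they generate a field $\overline{\mathbb Q}(f)$. By Lemma 4.1, all members of all the $Z_j$ are forms of the same degree in $f_1,f_2$. This applies to the members of $\Sigma_i$, whose quotients generate $\overline{\mathbb Q}(X)$. Hence $\deg f=1$.

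So finitely many of these quotients $R/R'$, say $\phi_1,\dots,\phi_b$, generate $\overline{\mathbb Q}(X)$. Outside a finite set, the polynomials $R,R'$ involved do not vanish and the map $(\phi_1,\dots,\phi_b)$ is injective. The component $Z_1$ contains a squarefree polynomial, so we can choose a squarefree $R_0\in Z_1$ with no zero in this finite set. Then $\phi_1,\dots,\phi_b$ are units of $E$ which generate $E$ as an algebra.

*Step 2: products of $r-1$ factors.* Let $Z_j^\circ$ be the set of members of $Z_j$ coprime to $R_0$. It maps to the $r$-dimensional torus $E^\times$. Put $V_0=\overline{\mathbb Q}^\times$. For $1\le l\le r-1$, let $V_l$ be the Zariski closure of $V_{l-1}Z_{j_l}^\circ$ in $E^\times$, with $j_l$ chosen to maximize the dimension. All $V_l$ are irreducible. We claim that $V=V_{r-1}$ satisfies
$$\phi_aV=V\qquad(1\le a\le b).\tag{6.5}$$

If the dimension increases at every step, then $V=E^\times$ and the claim holds. Otherwise $\dim V_l=\dim V_{l-1}$ for some $l$. Then, for every $j$ and every $R\in Z_j^\circ$, the closed set $RV_{l-1}$ is the whole closure of $V_{l-1}Z_j^\circ$. So $V_{l-1}$ is invariant under each $\phi_a$, and all later members of the chain are translates of it. This proves (6.5).

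*Step 3: an invariant subspace.* Put $\psi(T)=\min_{\gamma\in V}\psi_\gamma(T)$. For each $T$, the minimum is attained on a dense open subset of $V$. Consequently $\psi$ satisfies (6.2).

The tuples of pairwise coprime polynomials are dense in $Z_{j_1}^\circ\times\dots\times Z_{j_{r-1}}^\circ$. The scalar multiples of their products are therefore dense in $V$, and (6.4) gives $\psi(T_0)>0$.

By (6.2), the sum of two subspaces maximizing $\psi$ also maximizes it. So there is a unique largest maximizer $T^*$, and $\psi(T^*)>0$. By (6.5), $\psi(\phi_aT)=\psi(T)$ for every $T$, whence $\phi_aT^*=T^*$ for all $a$. Thus $T^*$ is an ideal of $E$, contradicting (6.3).

**Case (ii).** Here we average over the sets $\Sigma_i$ instead. Take any $R_0\in\Sigma_0$.

The map $(A_1:\dots:A_t)$ is birational onto its image, so it identifies only finitely many pairs $(x,y)\in\overline{\mathbb Q}^2$ with $x\ne y$. Together with the diagonal, these pairs are defined by the equations $A_i(x)A_j(y)=A_j(x)A_i(y)$. Their number is thus at most $4r^2<d$. As they form a Galois-stable set, none of them involves a zero of $R_0$. Hence, for each $i\ge1$, the quotients of members of $\Sigma_i$ generate the algebra $E$.

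Let $\Psi_i(T)$ be the average of $\psi_{R_1\cdots R_i}(T)$ over $\Sigma_1\times\dots\times\Sigma_i$. We claim that, with $j=\dim T$,
$$\Psi_i(T)\le c_i\,j(r-j),\qquad c_i=\frac1r\Big(1-\frac8{tr^2}\Big)^i.\tag{6.6}$$
For $i=0$ this follows from $\min(j,s)-sj/r\le j(r-j)/r$. For ideals it follows from (6.3).

Let $i\ge1$ and suppose that $T$ is not an ideal. The number $\Psi_i(T)$ is the average of $\Psi_{i-1}(R^{-1}T)$ over $R\in\Sigma_i$, and two of these $t$ spaces $R^{-1}T$ are distinct. Replace those two by their sum and intersection, of dimensions $j\pm q$ with $q\ge1$. By (6.2) the average does not decrease. By induction,
$$\Psi_i(T)\le c_{i-1}\big(j(r-j)-2q^2/t\big)\le c_i\,j(r-j).$$
This proves (6.6).

Finally, $t\le r+1$ gives $8k/(tr^2)\ge r$. So $\Psi_k(T_0)\le\frac r4\exp(-r)<1/r$, contradicting (6.4). ∎

**Proof of Theorem 2.** Put $N=n+1$ and use the notation of Lemma 4.3. The hypotheses pass from $(r,d,N)$ to $(r',d',N')$. For instance, (2.2) gives
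$$r'(r'-1)\le N/g\le d'-r'(r'-1),$$
and we may round $N/g$ up because the right side is an integer. The range with $r^5$ is treated in the same way, and $d\ge r^a$ implies $d'\ge (r')^a$ for $a\ge1$.

It follows that $\mu_{N'}(\Xi')=N'/r'$. This is trivial for $r'=1$, is Lemma 4.4 for $r'=2$, and is Proposition 6.1 for $r'\ge3$. By Lemma 4.3,
$$\mu_N(\Xi)=\frac{N'}{r'}=\frac gr\Big\lceil\frac Ng\Big\rceil,$$
and the space $V$ of (4.3) attains this value.

Since $N>r$, we have $N'>r'$. By (4.2), $V\otimes\mathbb Q_v$ contains $f_2^{N'-1-r'}Q$, which has a simple zero at each point of $\Xi$. So (a) holds. Condition (b) holds by hypothesis, and Theorem 4 gives (2.3). ∎

Corollary 1 follows from Theorem 2 and the last assertion of Lemma 4.2.

## 7. Deduction of Theorem 3 from Theorem 4

Let $\ell=v$ if $v$ is a prime, and $\ell=2$ otherwise. Choose primes $q\ne\ell$ and $b>r+1$. The polynomial $Y^b+qY+q\ell^2$ is irreducible by Eisenstein's criterion. It has a real root, and by Hensel's lemma it has a root in $\ell^2\mathbb Z_\ell$. Let $y$ be the former root if $v=\infty$, and the latter otherwise. Put $r'=r/g$, $h=X^{r'+1}+\ell X$, and
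$$Q=\frac{h(X^g)-h(y)}{X^g-y}=X^r+yX^{r-g}+\dots+y^{r'-1}X^g+y^{r'}+\ell.$$

Under the embedding of $\mathbb Q(y)$ in $\mathbb Q_\ell$ given by the second root, $Q$ is an Eisenstein polynomial. So it is irreducible over $\mathbb Q(y)$, and over $\mathbb Q_v$ if $v$ is a prime. Let $\Xi$ be its set of roots.

Since $b$ is a prime exceeding $r'+1$, the number $h(y)$ generates $\mathbb Q(y)$. For $\xi\in\Xi$ we have $h(\xi^g)=h(y)$, so $y\in\mathbb Q(\xi)$ and $d=br$. The polynomials $A_i$ of (4.1) span the same space as $1,X^g,\dots,X^r$. Hence $g(\Xi)=g$ by Lemma 4.2.

Now take $g=1$ and
$$N=r(r-1)-1=(r-2)(r+1)+1.$$
The span $U$ of $1,h,\dots,h^{r-2}$ lies in $W_N$. It has $\rho(U)=1$, because $h$ is constant on $\Xi$. So $\mu_N\ge r-1>N/r$.

The set $\Omega$ is a single orbit of $br$ points, and the $b$ translates of $\Xi$ partition it. Lemma 5.2 therefore gives $\mu_{d-N}>(d-N)/r$. Theorem 4 turns these two inequalities into the assertions of Theorem 3. ∎

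## 8. Proof of Theorem 4

Put $\mu=\mu_{n+1}(\Xi)$. Implied constants may depend on $\Xi$, $n$, $\varepsilon$ and a fixed subspace $U$.

We use the Subspace Theorem of Schmidt and Schlickewei [2, §7.2] in the following form. Take a finite set of places of $\mathbb Q$ containing $\infty$. At each of its places $\nu$, take independent linear forms $L_{\nu,1},\dots,L_{\nu,u}$ in $u$ variables with algebraic coefficients. Then, for $\varepsilon>0$, all but finitely many $\mathbf x\in\mathbb Z^u\setminus\{0\}$ with
$$\prod_\nu\prod_i|L_{\nu,i}(\mathbf x)|_\nu\le\|\mathbf x\|^{-\varepsilon}$$
lie in a finite union of proper subspaces of $\mathbb Q^u$.

**Lemma 8.1.** *Let $\varepsilon>0$. For non-zero $P\in\mathbb Z[X]$ of degree at most $n$, and for conjugates $\alpha_\xi$ of an algebraic number $\alpha$ of degree at most $n$, we have*
$$|P(\Xi)|\gg H(P)^{e-\mu-\varepsilon},\qquad \max_{\xi\in\Xi}|\xi-\alpha_\xi|\gg H(\alpha)^{-\mu-\varepsilon}.$$

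*Proof.* Suppose that infinitely many $P$ satisfy $|P(\Xi)|\le H(P)^{e-\mu-\varepsilon}$. Let $U\subset W_{n+1}$ be a subspace of least dimension $u$ containing infinitely many of them. Identify $U\cap\mathbb Z[X]$ with $\mathbb Z^u$.

At $v$, take $\rho(U)$ independent evaluation forms and complete them to a basis by coordinate forms. If $v\ne\infty$, take the coordinate forms at $\infty$. The resulting product is
$$\ll H(P)^{u-\rho(U)(\mu+\varepsilon)}\le H(P)^{-\varepsilon}.$$
The Subspace Theorem now contradicts the minimality of $U$. Since $|P(\Xi)|\ne0$ for $P\ne0$, the first estimate follows.

For the second, apply the first to the minimal polynomial $F$ of $\alpha$, and use $|F(\xi)|\ll H(F)^e|\xi-\alpha_\xi|$. ∎

Thus all three exponents are at most $\mu-1$. Now fix $U$ attaining $\mu$, and write $u=\dim U$ and $\rho=\rho(U)$. Below, $o(1)$ refers to $B\to\infty$.

**Lemma 8.2.** *There are linearly independent $P_1,\dots,P_u\in U\cap\mathbb Z[X]$, depending on $B$, with*
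$$H(P_j)\le B^{1+o(1)},\qquad|P_j(\Xi)|\le B^{e-\mu+o(1)}.\tag{8.1}$$

*Proof.* Consider the conditions $H(P)\le B$ and $|P(\Xi)|\le B^{e-\mu}$. If $v=\infty$, they define a convex body in $U\otimes\mathbb R$ of volume $\asymp B^{u-\mu\rho}=1$, and we use the lattice $U\cap\mathbb Z[X]$. If $v$ is a prime, the first defines a body of volume $\asymp B^u$, and the second a sublattice of index $\asymp B^{\mu\rho}=B^u$. In either case, Minkowski's second theorem gives $\lambda_1\cdots\lambda_u\asymp1$ for the successive minima.

Applying Lemma 8.1 to a polynomial realizing $\lambda_1$, we get
$$\lambda_1^eB^{e-\mu}\gg(\lambda_1B)^{e-\mu-\varepsilon}$$
for every $\varepsilon>0$. Hence $\lambda_1\ge B^{-o(1)}$, and so $\lambda_u\le B^{o(1)}$. ∎

Since $\mu>1$, Lemma 8.2 shows that $w_n(\Xi)=\hat w_n(\Xi)=\mu-1$. The following lemma completes the proof of Theorem 4.

**Lemma 8.3.** *Under conditions (a) and (b), we have $w_n^*(\Xi)\ge\mu-1$.*

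*Proof.* Take $U$ as in (a), and let $\xi\in\Xi$. On $U$, the form $P\mapsto P'(\xi)$ is independent of the evaluations on $\Xi$. Combine it with $\rho$ evaluation forms and $u-\rho-1$ coordinate forms to get a basis.

The determinant of these forms at $P_1,\dots,P_u$ is a fixed non-zero constant times a non-zero integer of size at most $B^{u+o(1)}$. Estimating its absolute value at $v$ from both sides gives
$$B^{(e-1)u-o(1)}\le B^{(e-\mu)\rho+e(u-\rho-1)+o(1)}\max_j|P_j'(\xi)|.$$
As $\mu\rho=u$, this means that $\max_j|P_j'(\xi)|\ge B^{e-o(1)}$.

Consider the polynomials $P=\sum_jc^{j-1}P_j$ for $c=1,\dots,ru$. By Vandermonde's determinant, for each $\xi$ all but at most $u-1$ values of $c$ give $|P'(\xi)|\gg\max_j|P_j'(\xi)|$. So one value of $c$ works for all $\xi\in\Xi$. The corresponding $P$ satisfies (8.1). The identity $P'/P=\sum_\alpha(X-\alpha)^{-1}$ then provides roots $\alpha_\xi$ of $P$ with
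$$0<|\xi-\alpha_\xi|\le n\,|P(\xi)/P'(\xi)|\le B^{-\mu+o(1)}\qquad(\xi\in\Xi).\tag{8.2}$$
Automorphisms over $\mathbb Q_v$ are isometries. We may therefore choose $\alpha_\xi$ and $\alpha_{\xi'}$ conjugate whenever $\xi$ and $\xi'$ are conjugate over $\mathbb Q_v$.

We claim that, for large $B$, all the $\alpha_\xi$ are conjugate over $\mathbb Q$. This is clear if $Q$ is irreducible, so assume $n+1\ge r(r-1)$. Let $F_1,\dots,F_l$ be the distinct minimal polynomials of the $\alpha_\xi$, and let $\Xi_1,\dots,\Xi_l$ be the corresponding parts of $\Xi$. Put $n_i=\deg F_i$, $r_i=\#\Xi_i$ and $m_i=\lfloor n_i/r_i\rfloor+1$. For large $B$ the $\alpha_\xi$ are distinct, so $r_i\le n_i$.

Suppose that $l\ge2$ for arbitrarily large $B$. We may assume that the $\Xi_i$ and $n_i$ do not depend on $B$. Lemmas 8.1 and 3.1 for $\Xi_i$, together with (8.2), give $H(F_i)\ge B^{\mu/m_i-o(1)}$. Gelfond's inequality gives $\prod H(F_i)\ll H(P)$. Therefore
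$$\sum_i\frac1{m_i}\le\frac1\mu\le\frac r{n+1}.\tag{8.3}$$
In particular $m_i>r-1$, so $n_i\ge r-1$ for every $i$. Choosing $j\ne i$, we obtain
$$r_im_i\le n_i+r_i\le n_i+n_j\le n.$$
Hence $\sum1/m_i\ge r/n$, contradicting (8.3). This proves the claim.

The common height of the $\alpha_\xi$ is at most $B^{1+o(1)}$. As $B\to\infty$, (8.2) yields infinitely many such numbers and shows that $w_n^*(\Xi)\ge\mu-1$. ∎

## 9. A remaining question

Does (2.2) alone imply (2.3)? We have proved this for $r\le2$. For each $r\ge3$, Theorem 2 leaves finitely many pairs $(n,d)$ in the range (2.2) undecided, all with $d<r^{2r+4}$. This bound comes from counting the components of $Z$ in Section 6. We have neither removed it nor found an example showing that a lower bound on $d$ is needed.
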